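\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\la{\langle}
\def\ra{\rangle}
\def\f{\varphi}
\def\RM{\mathbb{R}}
\def\CM{\mathbb{C}}
\def\HM{\mathbb{H}}
\def\SM{\mathbb{S}}
\def\Ric{\mathrm{Ric}}
\def\id{\mathrm{id}}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\Cl{\mathrm{Cl}}
\def\T{\mathrm{T}}
\def\K{\mathcal K}
\def\E{\mathcal E}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}

\title[A spinorial Goldberg theorem]{A spinorial Goldberg theorem in large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a compact Einstein manifold of sufficiently large dimension, with positive scalar
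curvature and non-negative sectional curvature, every generalized Killing spinor is a Killing
spinor. Any fixed lower bound on the normalized sectional curvature is enough. In dimension $7$, on
the contrary, we find infinitely many compact Einstein manifolds which carry generalized Killing
spinors and no Killing spinor.
\end{abstract}

\maketitle

\section{Introduction}

A non-zero spinor field $\Psi$ on a connected Riemannian spin manifold $(M^n,g)$ is called a
{\it generalized Killing spinor} if
\begin{equation}\label{gks}
\nabla_X\Psi=\tfrac12\,AX\cdot\Psi,\qquad\forall\ X\in\T M,
\end{equation}
for a field $A$ of symmetric endomorphisms. Killing spinors correspond to $A$ being a non-zero
constant. Every oriented hypersurface of a manifold with a parallel spinor carries a solution of
\eqref{gks}, with $A$ its shape operator \cite{bgm}, and all real analytic solutions arise in this
way \cite{amm}.

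Moroianu and Semmelmann \cite{ms1} asked to what extent a generalized Killing spinor on a compact
Einstein manifold of positive scalar curvature has to be Killing. This is a spinorial analogue of
the Goldberg conjecture, which Sekigawa \cite{seki} proved for non-negative scalar curvature. The
answer is positive in dimension $4$ and on $\SM^2$ and $\SM^5$ \cite{ms1}. It is also positive on
$\SM^8$, and on $\SM^n$ for $n\ne3,7$ when $A$ has at most two eigenvalues \cite{ms2}.
Counterexamples exist in dimensions $3$, $6$ and $7$, for instance on $\SM^3$, $\CM\mathrm P^3$,
$\SM^3\times\SM^3$ and $\SM^7$ \cite{af,ms1}. All four of these have non-negative sectional
curvature.

Our main result, Theorem \ref{main}, shows that such examples are confined to bounded dimensions.
{\it For every $\kappa\ge0$ there is a number $n_0(\kappa)$ such that on a compact manifold of
dimension $n\ge n_0(\kappa)$ with $\Ric=(n-1)g$ and sectional curvature at least $-\kappa$, every
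generalized Killing spinor is Killing.} The same conclusion holds if, instead, the curvature tensor
acts on $2$-tensors with norm at most $\kappa(n-1)$. Nothing is assumed about $A$, and $M$ is not
assumed to have symmetries or to carry a Killing spinor.

The difficulty lies in odd dimensions. A holonomy argument reduces the problem to the case where $M$
has the structure of a real hypersurface in a Ricci-flat K\"ahler manifold, called a {\it hypo}
structure for $n=5$ \cite{cs07}. We then have to prove that $M$ is Sasakian. Statements of this kind
are known when the structure is already contact metric, see \cite{bg,adm} for K-contact manifolds
and \cite{bv} for contact hypo $5$-manifolds, and compare \cite{cm}. In our situation nothing is
known in advance about the Levi form, the Reeb field need not be geodesic, and there is no a priori
bound on $A$.

As in \cite{seki}, the proof rests on integral formulas. We construct a vector field whose
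divergence is non-negative and vanishes only where $A=\pm\id$. It has two parts. The first comes
from the fact that the curvature tensor is divergence-free, and it works where the mean curvature is
of order $n$. The second comes from the Bochner formula for $A\xi$, where $\xi$ is the Reeb field,
and it works where the mean curvature is larger. In high dimensions the two parts can be weighted so
that each absorbs the errors of the other.

Dimension $7$ behaves very differently. In Theorem \ref{seven} we show that {\it every} doubly warped
$\SO(4)\times\SO(4)$-invariant positive Einstein metric on $\SM^7$ or $\SM^4\times\SM^3$ carries a
generalized Killing spinor. This applies to the product metric and to the infinite families of
B\"ohm \cite{bohm}, none of which has Killing spinors, apart from the round metric. Outside
dimensions $6$ and $7$ there are no examples on Einstein products (Proposition \ref{irr}). This
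settles the case of $\SM^2\times\SM^3$, which was left open in \cite{ms1}.

We do not solve the problem in full: in odd dimensions we can neither remove the curvature
hypothesis nor reach small values of $n$.

\section{Preliminaries}

We refer to \cite{bfgk} for spin geometry. We write $R(X,Y,U,V)=g(R_{X,Y}U,V)$ with
$R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, so that sectional curvatures are given by $R(X,Y,Y,X)$.
Bilinear forms are identified with endomorphisms, and scalars with multiples of the identity. For
endomorphisms, $\la\cdot,\cdot\ra$ and $|\cdot|$ are the Hilbert--Schmidt product and norm, and
$\|\cdot\|$ is the operator norm.

Until the end of Section \ref{high}, $M$ is compact of dimension $n\ge4$, $\Psi$ satisfies
\eqref{gks}, and
$$\Ric=mg,\qquad m:=n-1.$$
By Myers' theorem we may assume that $M$ is simply connected. We put
$$H:=\tr A,\qquad S:=HA-A^2-m,\qquad T(X,Y):=(\nabla_XA)Y-(\nabla_YA)X.$$

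An ambient manifold need not exist for smooth data, so we work with the Euclidean bundle
$E=\T M\oplus\RM\nu$ and the metric connection
$$\bar\nabla_XY=\nabla_XY-g(AX,Y)\nu,\qquad\bar\nabla_X\nu=AX.$$
Its curvature is given by the Gauss and Codazzi equations
\begin{equation}\label{gauss}
\begin{gathered}
R(X,Y,U,V)=\bar R(X,Y,U,V)+g(AY,U)g(AX,V)-g(AX,U)g(AY,V),\\
\bar R_{X,Y}\nu=T(X,Y).
\end{gathered}
\end{equation}
We extend $\bar R$ to an algebraic curvature tensor on $E$ by setting $\bar R_{X,\nu}\nu:=SX$.

\begin{elem}\label{hol}
The tensor $\bar R$ is Ricci-flat. If $n\ne6,7$, then one of the following holds.
\begin{itemize}
\item[(R)] There is a non-trivial parallel orthogonal splitting $E=E_1\oplus E_2$ preserved by
$\bar R_{u,v}$ for all $u,v\in E$.
\item[(K)] There is a parallel orthogonal complex structure $J$ on $E$ commuting with
$\bar R_{u,v}$ for all $u,v\in E$.
\end{itemize}
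\end{elem}

\begin{proof}
Identify $\Cl(\T M)$ with $\Cl^0(E)$ by $X\mapsto X\cdot\nu$, and view $\Psi$ as a section of
$\Cl(E)\otimes_{\Cl^0(E)}\Sigma M$. Then \eqref{gks} reads $\bar\nabla\Psi=0$, so
$\bar R_{X,Y}\Psi=0$ for $X,Y\in\T M$. For an orthonormal basis $\{e_a\}$ of $E$, the first Bianchi
identity gives
$$\sum_ae_a\cdot\bar R_{u,e_a}\Psi=-\tfrac12\,\overline{\Ric}(u)\cdot\Psi.$$
By the choice of $S$, the vector $\overline{\Ric}(X)$ is a multiple of $\nu$ for $X\in\T M$. Hence
$\bar R_{X,\nu}\Psi$ is a real multiple of $\Psi$, and it vanishes by skew-symmetry. Thus all
$\bar R_{u,v}$ annihilate $\Psi$, and $\overline{\Ric}=0$. (This restates \cite[Lemma 3.1]{ms1}.)

Let $\mathfrak h\subset\mathfrak{so}(E_p)$ be the Lie algebra generated by all parallel translates of
the endomorphisms $\bar R_{u,v}$. It annihilates $\Psi_p$, and it contains the holonomy algebra of
$\bar\nabla$ by the Ambrose--Singer theorem. If $\mathfrak h$ is reducible we obtain (R).

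Otherwise we use the theorem of Simons \cite{si}: an irreducible non-flat holonomy system is either
transitive on the unit sphere or symmetric, and in the symmetric case its scalar curvature is
non-zero. So $\mathfrak h$ is transitive. The connected transitive groups which preserve no complex
structure are $\SO(n+1)$, $\mathrm G_2$, $\Spin(7)$, $\Spin(9)$ and $\Sp(q)\Sp(1)$ with $q\ge2$. The
first fixes no spinor, and the next two require $n=6,7$. Ricci-flat curvature tensors with values in
$\mathfrak{spin}(9)$ vanish, and those with values in $\mathfrak{sp}(q)\oplus\mathfrak{sp}(1)$ take
values in $\mathfrak{sp}(q)$ \cite{al,sal}. This excludes the last two groups, so (K) holds.
\end{proof}

In particular $\tr S=0$, that is,
\begin{equation}\label{scal}
H^2-|A|^2=nm.
\end{equation}
After changing the signs of $A$ and $\nu$ if necessary, we assume that $H>0$.

\section{Generalized Killing spinors on Einstein manifolds}

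\subsection{The reducible case}
No curvature bound is needed here. The vector field $X$ below plays the role of the field $\eta$ used
in \cite[Section 4.3]{ms1} and \cite[Section 3]{ms2}.

\begin{epr}\label{red}
In case {\rm(R)} one has $A=\id$.
\end{epr}

\begin{proof}
By \eqref{scal} the polynomial $x^2-Hx+m$ has two distinct positive roots $\mu<H-\mu$. The larger one
is not an eigenvalue of $A$. Indeed, the remaining eigenvalues would have sum $\mu$, giving
$H^2-|A|^2\le2m+\mu^2\le3m$. Hence $A=\mu$ on $\ker S$.

Write $\nu=\nu_1+\nu_2$, and put $u=|\nu_2|^2$ and $X=\nu_2-u\nu\in\T M$, so that $|X|^2=u(1-u)$. Let
$F$ be the compression to $\T M$ of the projection onto $E_2$. Then
$$FX=(1-u)X,\qquad du=2AX,\qquad\nabla X=(F-u)A.$$
The symmetries of $\bar R$ show that it is the sum of a curvature tensor on $E_1$ and one on $E_2$.
As $X\wedge\nu=\nu_2\wedge\nu_1$, we get $SX=0$ and therefore $AX=\mu X$.

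The set $M'=\{0<u<1\}$ is dense. Indeed, if $\nu_i$ vanished on an open set, then both $A$ and $S$
would vanish on $E_i\subset\T M$ there, contrary to the definition of $S$. On $M'$ we have
$\T M=\RM X\oplus D_1\oplus D_2$ with $D_i=E_i\cap\T M$. These are the eigenspaces of $F$ for the
eigenvalues $1-u$, $0$ and $1$.

From $du=2\mu X$ we get $X\wedge dX=0$. The $2$-form $dX$ corresponds to $[F,A]$, which annihilates
$X$. Hence $[F,A]=0$, and $A$ preserves $D_1$ and $D_2$. Moreover, these two bundles are parallel
along $X$, since $AX\perp D_i$.

For $Y\in D_2$ we have $T(X,Y)=(1-u)\bar R_{\nu,Y}\nu=-(1-u)SY$. Differentiating $AX=\mu X$ gives
$(\nabla_YA)X=Y(\mu)X+(1-u)(\mu-A)AY$. Adding the components in $D_2$, we obtain
$$\nabla_X(A|_{D_2})=-(1-u)(H-\mu)(A|_{D_2}-\mu).$$
Along the backward flow of $X$ the function $1-u$ increases, and $H-\mu\ge\sqrt m$. So the trace-free
part of $A|_{D_2}$ grows exponentially unless it is zero. By compactness it is zero.

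Thus $S|_{D_2}$ is scalar. Its trace is $\overline{\Ric}(\nu_2,\nu_2)=0$, so it vanishes. The same
holds on $D_1$. Hence $S=0$ and $A=\mu$, and \eqref{scal} gives $\mu=1$.
\end{proof}

\subsection{The K\"ahler case}
From now on we assume (K), so $m\ge4$ is even. Put $\xi=J\nu$ and $D=\xi^\perp\subset\T M$, and let
$\f X$ be the tangential part of $JX$. Since $J$ is parallel,
\begin{equation}\label{nabla}
\nabla_X\xi=\f AX,\qquad(\nabla_X\f)Y=g(Y,\xi)AX-g(AX,Y)\xi.
\end{equation}
For an endomorphism of $D$, the superscripts $+$ and $-$ denote the parts commuting and
anti-commuting with $\f$, and the subscript $0$ denotes the trace-free part. We write
$$A\xi=\alpha\xi+z\quad(z\in D),\qquad z'=\f z.$$
Let $B$ be the compression of $A$ to $D$, and let $Z=R_{\cdot,\xi}\xi$ be the Jacobi operator on $D$,
so that $\tr Z=m$. The following notation will be used throughout:
\begin{gather*}
P=B^+,\qquad Q=B^-,\qquad B'=P-Q,\qquad N=B^2,\\
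t=\tr B,\qquad c=2\alpha+t,\qquad s=|B|^2,\qquad\Pi=t-2P,\\
\Xi=z\otimes z+z'\otimes z',\qquad G=P^2+Q^2+\Xi,\qquad\gamma=\tr G=s+2|z|^2,\\
\Theta=Z^+-P^2+Q^2,\qquad\theta=\tr\Theta=m-|P|^2+|Q|^2.
\end{gather*}
Note that $B\f=\f B'$, and that $G\ge0$ commutes with $\f$. Finally, we define a skew-symmetric
endomorphism $\rho$ of $\T M$ by
$$g(\rho X,Y)=\tfrac12\sum_iR(X,Y,\f e_i,e_i)=\sum_iR(e_i,Y,\f e_i,X),$$
where the second equality is the Bianchi identity. Its compression to $D$ is denoted by $\rho_D$.

\begin{elem}
The following relations hold.
\begin{gather}
T(\xi,X)=S\f X,\qquad\rho=A\f A-\f S-S\f,\label{rho}\\
Z=HB'-B'^2+\alpha B-\Xi-m,\label{Z}\\
cP=m+Z^++G,\qquad2Z^-=-(\Pi Q+Q\Pi),\qquad ct=m(m+1)+\gamma,\label{PQ}\\
\rho\xi=-\Pi z',\qquad\rho_D=\f\,(m-Z^+-\Pi P+[P,Q]).\label{rho2}
\end{gather}
In particular $c>0$ and $t>0$.
\end{elem}

\begin{proof}
We have $\bar R_{Ju,Jv}=\bar R_{u,v}$, whence $T(\xi,X)=\bar R_{\f X,\nu}\nu=S\f X$. The Bianchi
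identity then gives $g(T(X,Y),\xi)=-g((\f S+S\f)X,Y)$. The Ricci form of $\bar R$ vanishes, so
$$\tfrac12\sum_i\bar R(X,Y,\f e_i,e_i)=\bar R(X,Y,\nu,\xi)=g(T(X,Y),\xi).$$
Together with \eqref{gauss} this proves \eqref{rho}. Similarly, \eqref{Z} follows from \eqref{gauss}
and $\bar R(X,\xi,\xi,Y)=g(S\f X,\f Y)$. Taking the two parts and the trace of \eqref{Z} gives
\eqref{PQ}.

The compressions of $A\f A$ and of $\f S+S\f$ to $D$ are
\begin{equation}\label{AfA}
\f\,(P^2-Q^2+[P,Q])\quad\text{and}\quad\f\,\big((c+t)P-2P^2-2Q^2-\Xi-2m\big).
\end{equation}
Their values on $\xi$ are $Bz'$ and $(t-B')z'$. With \eqref{PQ}, this yields \eqref{rho2}. Finally,
$ct>0$ and $c+t=2H>0$.
\end{proof}

Since $\bar R$ is of type $(1,1)$, the Gauss equation also shows that for $w_1,w_2\in D^{1,0}$
\begin{equation}\label{20}
R(w_1,w_2,U,V)=g(Aw_2,U)g(Aw_1,V)-g(Aw_1,U)g(Aw_2,V).
\end{equation}

\subsection{Divergence formulas}
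We shall use twice that the curvature tensor of an Einstein metric is divergence-free.

\begin{elem}\label{div}
$\quad\dv z'=\theta\quad$ and $\quad\dv(\Pi z')=\la\Pi,\Theta\ra-g(\Pi z,z)$.
\end{elem}

\begin{proof}
By \eqref{nabla}, $z'=\nabla_\xi\xi$ and $\dv\xi=0$. Hence
$$\dv z'=m+\tr(\f A\f A)=m-\la B,B'\ra=\theta.$$
Differentiating the definition of $\rho$ with the help of \eqref{nabla} gives
$\dv(\rho\xi)=\tr(\rho\f A)+\la Z,B\ra$. By \eqref{rho2} and \eqref{PQ},
\begin{align*}
\tr(\rho\f A)&=-mt+\la Z^+,P\ra+\la\Pi,P^2\ra+g(\Pi z,z),\\
\la Z,B\ra&=\la Z^+,P\ra-\la\Pi,Q^2\ra.
\end{align*}
It remains to note that $mt-2\la Z^+,P\ra=\la\Pi,Z^+\ra$.
\end{proof}

Let $e_1,\dots,e_m$ be an orthonormal basis of $D$ with $Be_i=b_ie_i$, and let $e_0=\xi$. Put
$$K_{ij}=R(e_i,e_j,e_j,e_i),\qquad\K=\sum_{1\le i<j\le m}K_{ij}(b_i-b_j)^2.$$
Our first vector field $W_1$ is defined by
$$g(W_1,X)=\sum_{j=0}^mR(X,e_j,\xi,\nabla_{e_j}\xi)+(m-3)\,g(z',X).$$

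\begin{elem}\label{W1}
$$\dv W_1\ge\big(1-\tfrac2m\big)(s-m)^2+\tfrac12|Z_0|^2-3|N_0|^2+\K+\big(s-3\|B\|^2\big)|z|^2.$$
\end{elem}

\begin{proof}
We have
\begin{equation}\label{two}
\dv W_1-(m-3)\theta=\sum_{0\le i<j}|R_{e_i,e_j}\xi|^2-\sum_{i,j\ge0}R(e_i,e_j,\f Ae_j,\f Ae_i).
\end{equation}
Put $\chi=\sum_{i\ge1}\bar R(e_i,z,\xi,Be_i)$. For $X,Y\in D$, the vector $R_{X,Y}\xi$ is the sum of
the $D$-component of $\bar R_{X,Y}\xi$ and of $g(z,Y)BX-g(z,X)BY$. We expand its square and discard
the square of the first summand. The first sum in \eqref{two} is thus at least
$$|Z|^2+2\chi+s|z|^2-|Bz|^2.$$

In the second sum we use \eqref{gauss}. The Gauss terms contribute
$$|A\f A|^2=\la B^2,B'^2\ra+2|Bz'|^2.$$
Since $\bar R_{e_i,e_j}$ commutes with $J$, the contribution of $\bar R$ is
\begin{align*}
2\chi+\sum_{i,j\ge1}\bar R(e_i,e_j,Be_j,Be_i)
&=2\chi+\sum_{\substack{i,j\ge1\\ i\ne j}}(K_{ij}-b_ib_j)b_ib_j\\
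&=2\chi+ms-\la Z,N\ra-\K-s^2+|N|^2.
\end{align*}
The terms in $\chi$ cancel, and $|N|^2+\la B^2,B'^2\ra=2|N^+|^2\le2|N|^2$. As $\theta\ge m-s$, we get
$$\dv W_1\ge|Z|^2+\la Z,N\ra-2|N|^2+s^2-ms+(m-3)(m-s)+\K+\big(s-3\|B\|^2\big)|z|^2.$$
Now substitute $Z=1+Z_0$ and $N=\frac sm+N_0$. The terms depending only on $s$ add up to
$(1-\frac2m)(s-m)^2$, and $\la Z_0,N_0\ra\ge-\frac12|Z_0|^2-\frac12|N_0|^2$.
\end{proof}

The next lemma uses the constancy of the scalar curvature in the manner of Cheng and Yau \cite{cy}.
We put $V=A\xi$ and $U=\nabla_VV-(\dv V)V$.

\begin{elem}\label{boch}
For every $v\in D$ orthogonal to $z$,
$$\dv U+d\alpha(v)\ge m\alpha^2-\big|\alpha P-\Theta-\tfrac12\Xi\big|^2-|[P,Q]|^2
-4|\Pi z|^2-4|Bz'|^2-|v|^2.$$
\end{elem}

\begin{proof}
By \eqref{nabla} and \eqref{rho}, $\nabla V=\nabla_\xi A-S\f+A\f A$. Let $\Sigma$ and $\Omega$ be the
symmetric and skew-symmetric parts of $\nabla V$. The Bochner formula reads
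$$\dv U=|\Sigma|^2-(\tr\Sigma)^2-|\Omega|^2+m|V|^2.$$
Here $\Omega=\frac12(A\f A+\rho)$. So \eqref{PQ}, \eqref{rho2} and \eqref{AfA} give
$\Omega\xi=\frac12(B-\Pi)z'$ and
$$|\Omega|^2=\big|\alpha P-\Theta-\tfrac12\Xi\big|^2+|[P,Q]|^2+\tfrac12|(\Pi-B)z'|^2.$$
Differentiating $\alpha=g(V,\xi)$, we also get
$$d\alpha(v)=g(\Sigma\xi,v)+\tfrac12\,g((\Pi-3B)z',v).$$

The derivative of \eqref{scal} along $\xi$ gives $\la H-A,\Sigma\ra=0$, because $(H-A)S$ is
symmetric. The tensor $\xi\otimes v+v\otimes\xi$ is orthogonal to both $\id$ and $A$. Hence the
component $\Sigma'$ of $\Sigma$ orthogonal to this tensor satisfies $H\tr\Sigma=\la A,\Sigma'\ra$.
Since $|A|<H$, we have $|\tr\Sigma|\le|\Sigma'|$. For $v\ne0$ it follows that
$$|\Sigma|^2-(\tr\Sigma)^2+g(\Sigma\xi,v)\ge\frac{2g(\Sigma\xi,v)^2}{|v|^2}+g(\Sigma\xi,v)
\ge-\tfrac18|v|^2,$$
and the resulting bound also holds for $v=0$. The lemma now follows from the Cauchy--Schwarz
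inequality.
\end{proof}

\section{Generalized Killing spinors on high-dimensional Einstein manifolds}\label{high}

Let $\mathring R(h)(X,Y)=\sum_{i,j}R(e_i,X,Y,e_j)h(e_i,e_j)$ denote the action of the curvature on
arbitrary $2$-tensors. We fix $\kappa\ge0$ and assume, in addition to (K), one of the following
conditions:
\begin{itemize}
\item[(i)] the sectional curvature of $M$ is at least $-\kappa$;
\item[(ii)] $|\mathring R(h)|\le\kappa m\,|h|$ for every $2$-tensor $h$.
\end{itemize}
All estimates in this section are pointwise. The letter $C$ denotes positive constants depending only
on $\kappa$, and {\it not on the dimension}. We write $x\lesssim y$ for $x\le Cy$, and $x=O(y)$ for
$|x|\le Cy$. The number $m$ is always taken sufficiently large in terms of $\kappa$.

\subsection{Consequences of the curvature bound}

\begin{elem}\label{curv}
The values of $R$ on unit vectors are $O(m)$, and
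$$|Z|\lesssim m,\qquad\K\ge-Cm|B_0|^2,\qquad\|\rho\|\lesssim m^{3/2},\qquad\la\Pi,P\ra\lesssim m^2.$$
\end{elem}

\begin{proof}
By \eqref{rho2}, $\la\rho,\f\ra=m^2-m-\la\Pi,P\ra$. Under (ii), the first claim is clear, and the
others follow from $|\f|=\sqrt m$ and
$$Z=\mathring R(\xi\otimes\xi),\qquad\rho=\mathring R(\f),\qquad
\K=\la m-Z,B_0^2\ra-\la\mathring R(B_0),B_0\ra.$$

Assume (i), and let $\tilde R$ be the sum of $R$ and the tensor of constant curvature $\kappa$. Its
Jacobi operators along unit vectors are non-negative with trace $(1+\kappa)m$. This bounds $|Z|$ and
the sectional curvatures, and hence by polarization all values of $R$ on unit vectors. Moreover
$\K\ge-\kappa\sum_{i<j}(b_i-b_j)^2=-\kappa m|B_0|^2$.

The mean value of $R(u,\f u,\f u,u)$ over unit vectors $u\in D$ is
\begin{equation}\label{mean}
\frac{m^2-m+3\la\rho,\f\ra}{m(m+2)}=\frac{4(m^2-m)-3\la\Pi,P\ra}{m(m+2)}.
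\end{equation}
It is at least $-\kappa$, which bounds $\la\Pi,P\ra$ from above. By \eqref{PQ} we have
$cP\ge m-\kappa>0$. The eigenvalues of $P$ have even multiplicities, so $\Pi\ge0$. Hence
\eqref{mean} is at most $4$.

For unit vectors $X,Y$ and $\tau\in\RM$, we average the inequality
$$\tilde R(X+\tau u,\,Y+\tau\f u,\,Y+\tau\f u,\,X+\tau u)\ge0$$
over unit vectors $u\in D$. The odd terms drop out, and we obtain
$$0\le Cm+\tau^2\big(C+\tfrac6m\,g(\rho X,Y)\big)+C\tau^4.$$
Taking $\tau^2=\sqrt m$ and using both $X$ and $-X$ gives the bound on $\rho$.
\end{proof}

We measure the size of $A$ by
$$r:=c/m.$$
This function is not known to be bounded above independently of $M$.

\begin{elem}\label{alg}
The following estimates hold.
\begin{gather}
r\gtrsim1,\qquad\Pi\ge\frac m{2r},\qquad\|B\|+|B_0|\lesssim r,\qquad\gamma\lesssim mr^2,\qquad
|N_0|\lesssim r|B_0|,\label{e1}\\
|P|\lesssim\frac{m^{3/2}+\gamma}{mr},\qquad|\Pi z|+|\Pi Q|\lesssim\frac mr\sqrt\gamma.\label{e2}
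\end{gather}
\end{elem}

\begin{proof}
From \eqref{PQ} we get
\begin{equation}\label{Pi}
c\,\Pi=m(m-1)-2Z^++(\gamma-2G).
\end{equation}
The eigenvalues of $G$ are non-negative and have even multiplicities, so $\gamma-2G\ge0$. Hence
$\Pi\ge m/(2r)$. Then \eqref{PQ}, \eqref{rho2} and Lemma \ref{curv} give
$$|Q|\lesssim r,\qquad|z|\lesssim r\sqrt m,\qquad\|P\|\lesssim r\sqrt m.$$
In particular $\|P\|\le c/2$. The relation $(c-P)P=m+Z^++Q^2+\Xi$ now improves the last bound to
$\|P\|\lesssim r+1/r$.

If $r\le1$, then $|P|^2\lesssim m/r^2$ and $t\ge m/r$, so $\la\Pi,P\ra=t^2-2|P|^2\ge m^2/(2r^2)$.
Lemma \ref{curv} therefore gives $r\gtrsim1$. It follows that $\|B\|\lesssim r$ and
$\gamma\lesssim mr^2$. Since $|G|\le\gamma$, the first equation of \eqref{PQ} and its trace-free part
give the bounds on $|P|$ and $|B_0|$. The bound on $N_0$ follows from $N-(t/m)^2=(B+t/m)B_0$.

For the last estimate, let $g_1\ge\dots\ge g_{m/2}$ be the eigenvalues of $G$ as a Hermitian
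endomorphism. The Hermitian form $w\mapsto|Aw|^2$ on $D^{1,0}$ is represented by
$P^2+Q^2+\frac12\Xi\ge\frac12G$. Let $w_1,w_2$ be orthonormal eigenvectors for its two largest
eigenvalues. Evaluating \eqref{20} on $\overline{Aw_2}$ and $\overline{Aw_1}$ gives
$|Aw_1||Aw_2|\lesssim m$. Thus $g_1g_2\lesssim m^2$.

For $e=\sum_{j\ge2}g_j$ we deduce that $e\lesssim m^2$ and $\gamma e=2(g_1+e)e\lesssim m^4$. Hence
$$\tr\big((\gamma-2G)^2G\big)\le8e^2g_1+2\gamma^2e\lesssim m^4\gamma.$$
By \eqref{Pi} this implies $c\,|\Pi G^{1/2}|\lesssim m^2\sqrt\gamma$. We conclude using
$z\otimes z+Q^2\le G$.
\end{proof}

We put $\beta=\alpha-1$. For a constant $a\in(0,1]$ to be chosen, and $b=a^{3/2}$, we define
$$W_2=U+(a\beta^2-3)\,z'-\frac{b\beta^3}{m^2}\,\Pi z',\qquad W=W_1+m^{-3/2}\,W_2.$$
These are smooth vector fields on $M$. By Lemma \ref{div},
\begin{equation}\label{W2}
\dv W_2=\dv U+d\alpha(v)+(a\beta^2-3)\theta+\frac{b\beta^3}{m^2}\big(g(\Pi z,z)-\la\Pi,\Theta\ra\big),
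\end{equation}
where $v=2a\beta z'-3bm^{-2}\beta^2\,\Pi z'$. Since $\Pi$ is symmetric and commutes with $\f$, the
vector $v$ is orthogonal to $z$, and Lemma \ref{boch} applies.

\subsection{The case of large $r$}

\begin{epr}\label{large}
There are constants $a$ and $L$, depending only on $\kappa$, such that for large $m$ one has
$\dv W>0$ wherever $r\ge L$.
\end{epr}

\begin{proof}
Put $\delta=L^{-2}+m^{-1}$ and $\Gamma=m+|Q|^2+|z|^2$. We take $\delta$ small in terms of $\kappa$.
The constants $C$ in this proof do not depend on $a$ or $L$.

By \eqref{PQ} and \eqref{e1}, $t\lesssim m/r+r\le\delta c$. As $2\beta=c-t-2$, it follows that
$$\tfrac13mr\le\beta\le\alpha\le\tfrac12mr.$$
Lemma \ref{alg} gives $|P|^2\lesssim m/r^2+\gamma/m\le\delta(m+\gamma)$. Therefore
$$\gamma\lesssim\Gamma,\qquad|P|^2\lesssim\delta\Gamma.$$

We now estimate the terms in \eqref{W2} and in Lemma \ref{boch}. First,
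$$|\Theta|^2+|\Xi|^2+|[P,Q]|^2+|Bz'|^2\lesssim m^2+\gamma^2\lesssim\delta\beta^2\Gamma.$$
The quantities $\alpha^2|P|^2$, $|\Pi z|^2$ and $\theta$ are also $O(\delta\beta^2\Gamma)$. By
\eqref{e2} we have $|v|^2\lesssim a^2\beta^2\Gamma$. For the last term of \eqref{W2} we use
$g(\Pi z,z)\ge\frac m{2r}|z|^2$ and $\la\Pi,P^2\ra\ge0$, together with
$$\la\Pi,Z^+\ra=mt-2\la P,Z^+\ra\lesssim\frac{m^2+\gamma}r,\qquad
\la\Pi,Q^2\ra\lesssim\frac mr\sqrt\gamma\,|Q|.$$
Altogether we obtain
$$\beta^{-2}\dv W_2\ge m+a|Q|^2+\tfrac b6|z|^2-Cb\big(m+\sqrt\Gamma\,|Q|\big)-C(a^2+\delta)\Gamma.$$

We have $Cb\sqrt\Gamma\,|Q|\le\frac b{24}\Gamma+6C^2b|Q|^2$. Since $b=a^{3/2}$, we can fix $a$ so small
that
$$1-Cb\ge\tfrac b6,\qquad a-6C^2b\ge\tfrac b6,\qquad Ca^2\le\tfrac b{48}.$$
We then fix $L$ so that $C\delta\le\frac b{48}$ for large $m$. This gives
$$\dv W_2\ge\tfrac b{12}\beta^2\Gamma\ge\tfrac b{108}m^2r^2\Gamma.$$
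On the other hand, Lemmas \ref{W1}, \ref{curv} and \ref{alg}, with $|B_0|^2\le\gamma$, yield
$$\dv W_1\ge-C\big(r^2|B_0|^2+m|B_0|^2+r^2|z|^2\big)\ge-Cr^2\Gamma.$$
Hence $\dv W\ge\big(\frac b{108}\sqrt m-C\big)r^2\Gamma>0$.
\end{proof}

\subsection{The case of bounded $r$}
The constants $a$ and $L$ are now fixed, and $C$ may depend on them. We put
$$\E=(s-m)^2+m^2|B_0|^2+m|z|^2.$$

\begin{epr}\label{small}
For large $m$, wherever $r\le L$ one has $\dv W\gtrsim\E$, and $\E=0$ only if $A=\id$.
\end{epr}

\begin{proof}
Put $h=t/m$. By \eqref{PQ} and \eqref{e1}, $c$, $t$ and $s$ lie between $m/C$ and $Cm$, and
$$\|B\|+|B_0|\lesssim1,\qquad|\alpha|+|z|^2+\|\Pi\|+|\Theta|+|\theta|\lesssim m.$$
Moreover
\begin{equation}\label{Z0}
Z_0^+=cP_0-G_0,\qquad|G_0|\le|N_0|+|\Xi|\lesssim|B_0|+\sqrt m\,|z|,
\end{equation}
and $|Z^-|\gtrsim m|Q|$. Hence $m^2|B_0|^2\lesssim|Z_0|^2+m|z|^2$ for large $m$. The negative terms in
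Lemma \ref{W1} are $O(m|B_0|^2+|z|^2)=O(\E/m)$. Consequently
\begin{equation}\label{pos}
\dv W_1\gtrsim\E.
\end{equation}

Next, $mh^2=s-|B_0|^2$ gives $h-1=O(\sqrt\E/m)$. From $2\alpha t=ct-t^2$ and \eqref{PQ} we get
$$2m(\alpha h-1)=-(m-1)(s-m)+m|B_0|^2+2|z|^2.$$
So $\alpha h-1$ and $\beta$ are $O(\sqrt\E)$. This proves that $A=\id$ wherever $\E=0$.

It remains to bound $\dv W_2$ from below. By \eqref{Z0} and $\theta=m-s+2|Q|^2$, the quantities
$\theta$, $|\Theta|$ and $|\Xi|$ are $O(\sqrt\E)$. Therefore
\begin{align*}
m\alpha^2-\big|\alpha P-\Theta-\tfrac12\Xi\big|^2
&=(\alpha^2+2\alpha h)\theta-\alpha^2|Q|^2+2\alpha\la P_0,\Theta\ra\\
&\qquad+\alpha\la P,\Xi\ra-\big|\Theta+\tfrac12\Xi\big|^2\\
&=(\alpha^2+2\alpha h)\theta+O(\E).
\end{align*}
Since $\alpha^2+2\alpha h-3=\beta(\alpha+1)+2(\alpha h-1)=O(m\sqrt\E)$, this equals $3\theta+O(m\E)$.
The term $3\theta$ cancels in \eqref{W2}.

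The remaining terms are all $O(m\E)$. Indeed, $|[P,Q]|^2+|\Pi z|^2+|Bz'|^2\lesssim m\E$, and
$$|v|^2\lesssim\beta^2|z|^2\lesssim m\E,\qquad\beta^2|\theta|\lesssim m\E,\qquad|\beta|^3\lesssim m\E,$$
while $g(\Pi z,z)$ and $\la\Pi,\Theta\ra=t\theta-2\la P,\Theta\ra$ are $O(m^2)$. Thus
$m^{-3/2}\dv W_2\ge-Cm^{-1/2}\E$, which is absorbed by \eqref{pos}.
\end{proof}

The two cases combine to give the main result.

\begin{ath}\label{main}
For every $\kappa\ge0$ there is a number $n_0(\kappa)$ with the following property. Let $(M^n,g)$ be a
compact connected spin manifold with $\Ric=(n-1)g$ and $n\ge n_0(\kappa)$. Assume that its sectional
curvature is at least $-\kappa$, or that $|\mathring R(h)|\le\kappa(n-1)|h|$ for all $2$-tensors $h$.
Then every generalized Killing spinor on $M$ is a Killing spinor.
\end{ath}

\begin{proof}
We pass to the universal cover, which is compact, and apply Lemma \ref{hol}. Case (R) is covered by
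Proposition \ref{red}. In case (K), Propositions \ref{large} and \ref{small} show that $\dv W\ge0$ on
$M$. By Stokes' theorem $\dv W$ vanishes identically. Hence $r<L$ and $\E=0$ everywhere, and $A=\id$.
\end{proof}

\section{The case of dimension $7$}

Consider a smooth metric on $\SM^7$ or $\SM^4\times\SM^3$ of the form
\begin{equation}\label{dw}
g=dt^2+a(t)^2g_{\SM^3}+b(t)^2g_{\SM^3},\qquad0\le t\le\ell.
\end{equation}
The notation of this section is independent of the previous ones. At $t=0$ the function $a$ is odd
with $a'(0)=1$, and $b$ is even and positive. The same conditions hold at $t=\ell$ in the variable
$\ell-t$, with $a$ and $b$ exchanged in the case of $\SM^7$. B\"ohm
\cite[Theorems 3.4 and 3.6]{bohm} proved that each of the two manifolds carries infinitely many
pairwise non-isometric metrics \eqref{dw} with $\Ric=6g$.

Put $x=a'/a$ and $y=b'/b$. The equation $\Ric=6g$ reads
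\begin{gather*}
x'+3x(x+y)=2a^{-2}-6,\qquad y'+3y(x+y)=2b^{-2}-6,\\
(x+y)'=-2-x^2-y^2.
\end{gather*}
Eliminating the derivatives gives
\begin{equation}\label{con}
a^{-2}+b^{-2}=(x+y)^2+xy+5.
\end{equation}

\begin{elem}\label{five}
One has $xy+5>0$ on $[0,\ell]$.
\end{elem}

\begin{proof}
The function $xy$ is smooth and even at both ends. At $t=0$ it equals
$y'(0)=\frac14(2b(0)^{-2}-6)>-5$. Since $x+y$ is decreasing, and since we may reverse $t$, it suffices
to work on the interval where $x+y\ge0$.

Consider a first zero of $xy+5$ in this interval. At that point \eqref{con} gives
$(x+y)^2=a^{-2}+b^{-2}>0$, and we may suppose that $y<0<x$. Then
\begin{align*}
(xy)'&=2ya^{-2}+2xb^{-2}-6(x+y)(1+xy)\\
&\ge2y(x+y)^2+24(x+y)=(2y^2+14)(x+y)>0,
\end{align*}
which is impossible at a first zero.
\end{proof}

In dimension $7$, generalized Killing spinors correspond to co-calibrated $\mathrm G_2$-structures
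inducing the given metric \cite{cs06}. We use the standard $\mathrm{SU}(2)^3$-invariant ansatz, see
for instance \cite{po}. An incomplete Einstein example, the sine cone over $\SM^3\times\SM^3$, was
found by Manero \cite{ma}.

\begin{ath}\label{seven}
Every metric \eqref{dw} with $\Ric=6g$ on $\SM^7$ or $\SM^4\times\SM^3$ carries a generalized Killing
spinor. It carries no Killing spinor unless it is round.
\end{ath}

\begin{proof}
Let $\sigma_i$ and $\tau_i$ be left-invariant orthonormal coframes on the two unit spheres, with
$d\sigma_i=-2\sigma_{jk}$ and $d\tau_i=-2\tau_{jk}$. Here $(i,j,k)$ is a cyclic permutation of
$(1,2,3)$, and $\sigma_{jk}=\sigma_j\wedge\sigma_k$. Put
$$\omega=\sum_i\sigma_i\wedge\tau_i,\qquad\Omega=\bigwedge_{j=1}^3(a\sigma_j+\mathrm ib\,\tau_j).$$
For every complex function $f(t)$ of modulus one, the forms
$$\phi=ab\,dt\wedge\omega+\re(\mathrm if\Omega),\qquad
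*\phi=\tfrac12a^2b^2\,\omega^2-dt\wedge\im(\mathrm if\Omega)$$
define a $\mathrm G_2$-structure inducing $g$ for $0<t<\ell$. Along the orbits, $d\omega^2=0$ and
$d\Omega=-ab(b-\mathrm ia)\,\omega^2$. Therefore
$$d*\phi=ab\,\big[(ab)'-\re\big(f(b-\mathrm ia)\big)\big]\,dt\wedge\omega^2.$$
This vanishes for
$$f=\frac{(ab)'+\mathrm i\,ab\sqrt{xy+5}}{b-\mathrm ia}.$$
By Lemma \ref{five} and \eqref{con}, this function is smooth and has modulus one.

We check that $\phi$ extends smoothly to $t=0$. Since $f(0)=1$ and $f(-t)=\overline{f(t)}$, we can
write $f=e^{\mathrm i\vartheta}$ with $\vartheta$ smooth and odd. Then
\begin{align*}
\phi={}&b\sum(a\,dt\wedge\sigma_i-a^2\sigma_{jk})\wedge\tau_i
+(1-\cos\vartheta)\,a^2b\sum\sigma_{jk}\wedge\tau_i\\
&+b^3\cos\vartheta\;\tau_{123}-\sin\vartheta\,\Big(a^3\sigma_{123}-ab^2\sum\sigma_i\wedge\tau_{jk}\Big).
\end{align*}
View $t$ as the radius in $\RM^4=\HM$. The forms $t\,dt$, $t^2\sigma_i$ and $t^4\sigma_{123}$ are
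polynomial, and smooth even functions of $t$ are smooth on $\RM^4$. This takes care of the last three
terms. For the first one, we write
$$a\,dt\wedge\sigma_i-a^2\sigma_{jk}=\frac{a^2}{2t^2}\,d(t^2\sigma_i)
+\frac{a(t-a)}{t^4}\,(t\,dt)\wedge(t^2\sigma_i),$$
where both coefficients are smooth and even.

The other end is treated in the same way, in the variable $\ell-t$. If $a(\ell)=0$, the argument
applies to $-\phi$ and $-f$. If $b(\ell)=0$, we also exchange $(a,\sigma)$ and $(b,\tau)$. This
replaces $dt,\omega,\Omega,f$ by $-dt,-\omega,-\mathrm i\bar\Omega,-\mathrm i\bar f$, and leaves $\phi$
unchanged. By continuity, $\phi$ is a co-calibrated $\mathrm G_2$-structure inducing $g$ on the whole
manifold.

Finally, a Killing spinor is annihilated by the image of the Weyl tensor \cite{bfgk}. In a frame
adapted to \eqref{dw}, the Weyl tensor maps each $e_i\wedge e_j$ to a multiple of itself. Clifford
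multiplication by $e_i\wedge e_j$ is invertible, so a Killing spinor forces the curvature to be
constant.
\end{proof}

\section{Final remarks and open questions}

Theorem \ref{main} can be restated in terms of hypersurfaces.

\begin{ecor}
Let $M^n$ be a compact connected Einstein manifold with positive scalar curvature and non-negative
sectional curvature, with $n\ge n_0(0)$. If $M$ is isometrically immersed as a hypersurface in a
manifold with a parallel spinor, then the immersion is totally umbilical, and the universal cover of
$M$ is homothetic to a round sphere or to a Sasaki--Einstein manifold.
\end{ecor}

\begin{proof}
The parallel spinor induces a generalized Killing spinor on the universal cover \cite{bgm}, which is
Killing by Theorem \ref{main}. By \cite{ba}, a complete simply connected manifold of dimension at
least $8$ with a real Killing spinor is, up to scale, a round sphere or Sasaki--Einstein.
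\end{proof}

For Riemannian products, neither the curvature bound nor the large dimension is needed.

\begin{epr}\label{irr}
A compact Einstein manifold of positive scalar curvature and dimension $n\ge4$, $n\ne6,7$, which
carries a generalized Killing spinor is locally irreducible.
\end{epr}

\begin{proof}
This is well known for Killing spinors \cite{bfgk}, so we may assume (K). Suppose that
$\T M=T_1\oplus T_2$ is a non-trivial parallel splitting on the universal cover.

Assume first that $A|_{D^{1,0}}$ has rank at least $2$ somewhere. By \eqref{20}, the bivectors
$Aw_1\wedge Aw_2$ belong to $(\Lambda^2T_1\oplus\Lambda^2T_2)\otimes\CM$. A decomposable element of
this sum lies in one of the summands. So on some open set we have, say, $A(D)\subset T_1$.

There $\nabla_X\xi=\f AX=0$ for $X\in T_2$. Hence $R_{X,Y}\xi=0$ for $X,Y\in T_2$, and taking a trace
shows that $\xi\in T_1$. Then $\f A=\nabla\xi$ takes values in $T_1$, so both $B$ and $B'$ vanish on
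$T_2\subset D$. By \eqref{Z}, $Z$ is negative definite on $T_2$. This is absurd, since mixed sectional
curvatures of a product vanish.

Thus at every point $A$ vanishes on a $\f$-invariant subspace of codimension $2$ in $D$. On this
subspace $\Pi=t$ and $\Theta=-m$. On its orthogonal complement in $D$, which contains $z$, we have
$\Pi=0$. So $\Pi z'$ vanishes identically, and Lemma \ref{div} gives $m(m-2)t=0$, a contradiction.
\end{proof}

Both exceptions occur, on $\SM^3\times\SM^3$ (see \cite{ms1}) and on $\SM^4\times\SM^3$ (Theorem
\ref{seven}). The following questions are not answered by our methods.

\begin{itemize}
\item We have not computed $n_0(\kappa)$. Does Theorem \ref{main} hold with $\kappa=0$ in every
dimension other than $3$, $6$ and $7$?
\item Can the curvature hypothesis be removed for $n=5$ and for odd $n\ge9$? By Theorem \ref{main},
along any sequence of counterexamples with $\Ric=(n-1)g$ and $n\to\infty$, the minimum of the
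sectional curvature tends to $-\infty$.
\item Does every compact spin Einstein $7$-manifold of positive scalar curvature carry a generalized
Killing spinor, and if not, which ones do?
\end{itemize}

\end{document}
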